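\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\height}{height}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fy}{\mathfrak y}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Golod and non-Golod powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a proper ideal in a regular local ring of dimension $n$ and arbitrary characteristic, and let $k\geq 2$. We show that every ideal between $I^k$ and its integral closure is Golod if $k\geq n-1$. If the minimal primes of $I$ have height at most $h$, then the symbolic power $I^{(k)}$ is Golod for $k\geq h$, and in positive characteristic for $k\geq h-1$. The bounds $n-1$ and $h-1$ are optimal. We also show that proper powers need not be Golod: over every field and for every $k$ there is an ideal in a power series ring none of whose powers $I^2,\ldots,I^k$ is Golod. In positive characteristic it can be chosen to be a graded ideal in $2k+1$ variables.
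\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a regular local ring of dimension $n$ with maximal ideal $\nn$ and residue field $K$, and let $R=S/\fa$ with $\fa\subset\nn^2$. Write $P^R_M(t)$ for the generating series of the Betti numbers of an $R$-module $M$. Serre's bound
\[
P^R_K(t)\leq \frac{(1+t)^n}{1-t(P^S_R(t)-1)}
\]
holds coefficient by coefficient, and $\fa$ is a Golod ideal when the bound is attained. Graded ideals of a polynomial ring fit into this setting after localization at the graded maximal ideal.

We study which powers of a proper ideal $I\subset S$ are Golod. Herzog, Welker and Yassemi \cite{HWY} showed that $I^k$ is Golod for all $k$ beyond a bound depending on $I$. For graded ideals over a field of characteristic zero, Herzog and Huneke \cite{HH} proved that $I^k$ and $I^{(k)}$ are Golod for all $k\geq2$, and that the integral closure $\overline{I^k}$ is Golod for $k>n$. For monomial ideals, Herzog and Ahangari Maleki \cite{HA} obtained all three statements for $k\geq 2$ in every characteristic.

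Ahangari Maleki \cite{AM} asked whether $I^k$ is Golod for all $k\geq2$ in every regular local ring and, more strongly, whether the maps $\Tor_i^S(K,S/I^k)\to\Tor_i^S(K,S/I^{k-1})$ vanish for all $i\geq1$. He confirmed both for complete intersections and for $n\leq2$. Limbu and Vraciu \cite{LV} recently settled the first question for $n=3$ by showing that all products of proper ideals are then Golod. For arbitrary ideals and $n\geq4$ we know of no earlier bound which is independent of $I$.

We give such bounds, and we answer both questions in the negative. Let $k\geq2$, let $\ell(I)$ be the analytic spread of $I$, and let $h$ be the largest height of a minimal prime of $I$.
\begin{enumerate}
\item If $k\geq n-1$ or $k\geq\ell(I)$, then every ideal between $I^k$ and $\overline{I^k}$ is Golod (Theorem~\ref{main}). This fails for $k=n-2$ (Proposition~\ref{sharp}).
\item The symbolic power $I^{(k)}$ is Golod if $k\geq h$, and in characteristic $p>0$ if $k\geq h-1$ (Theorem~\ref{main}). In characteristic $p$ this fails for $k=h-2$, even for prime ideals (Proposition~\ref{sharp}).
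\item Over every field there is an ideal $I$ in a power series ring such that none of $I^2,\ldots,I^k$ is Golod (Theorem~\ref{anyfield}). In every positive characteristic there is a graded such ideal in $2k+1$ variables (Theorem~\ref{graded}).
\end{enumerate}
By (3), neither the grading nor the hypothesis on the characteristic can be dropped from the theorem of Herzog and Huneke.

In Section 1 we look for Koszul cycles with suitable coefficients, as in \cite{HH} and \cite{HA}, but we do so over a flat $S$-algebra in which roots can be extracted. There a cycle can be chosen at the cost of a small fractional power of the ideal. The use of the Frobenius map, and of big Cohen--Macaulay algebras as its substitute, follows the ideas of Hochster and Huneke \cite{HoHu1,HoHu2}. In Section 2 we derive two Golod criteria. They build on the criterion \cite[Lemma 2.1]{AM}, which was applied in \cite{HA} and goes back to Rossi and \c{S}ega \cite{RoS}. The criteria are applied to powers in Section 3, and the examples are given in Section 4.

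Two points remain open. We do not know whether the bound $h-1$ in (2) is valid in all characteristics. Nor do we determine the least $\gamma(n)\geq2$ such that the ordinary powers $I^k$, $k\geq\gamma(n)$, are Golod for all ideals in all regular local rings of dimension $n$. Our results give $\lceil n/2\rceil\leq\gamma(n)\leq n-1$ for $n\geq3$.

\section{Koszul cycles over flat algebras}

We fix generators $x_1,\ldots,x_n$ of $\nn$ and denote by $\Omega$ their Koszul complex. It is a DG algebra, and $H(\Omega\otimes M)=\Tor^S(K,M)$ for every $S$-module $M$. The first lemma allows us to test elsewhere whether a Koszul cycle is a boundary.

\begin{Lemma}\label{detect}
Let $\fa\subset S$ be an ideal.
\begin{enumerate}
\item[{\em (a)}] The map $H(\Omega/\fa\Omega)\to H(\Omega/(\fa+\nn^N)\Omega)$ is injective for $N\gg0$.
\item[{\em (b)}] Let $X$ be a complex of flat $S$-modules in non-negative degrees with $\nn H_0(X)=0$, and let $\psi\colon\Omega\to X$ be a chain map such that $\psi(1)$ is not a boundary. Then $H(\Omega/\fa\Omega)\to H(X/\fa X)$ is injective.
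\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $Z$ be the module of cycles of $A=\Omega/\fa\Omega$. A class in the kernel is represented by an element of $Z\cap\nn^NA$. By the Artin--Rees lemma this module lies in $\nn Z$ for $N\gg0$, and $\nn Z$ consists of boundaries.

(b) Choose a $K$-linear map $H_0(X)\to K$ which sends the class of $\psi(1)$ to $1$, and a free resolution $F$ of $S/\fa$. We obtain a map $H(X/\fa X)\cong H(X\otimes F)\to H(K\otimes F)$. Its composition with the map in question is the canonical isomorphism $H(\Omega/\fa\Omega)\cong H(K\otimes F)$.
\end{proof}

In what follows, regular sequences generate proper ideals, and rings other than $S$ need not be Noetherian.

\begin{Proposition}\label{regular}
Let $y_1,\ldots,y_n$ be a regular sequence in a ring $B$, let $\fy=(y_1,\ldots,y_n)$, and let $E$ be the Koszul complex of $y_1^b,\ldots,y_n^b$, where $b\geq1$. Then:
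\begin{enumerate}
\item[{\em (a)}] $H_i(E/\fy^aE)\to H_i(E/\fy^{a-b}E)$ is zero for all $i\geq1$ and $a\geq b$;
\item[{\em (b)}] $(y_1\cdots y_n)^{b-1}\notin(y_1^b,\ldots,y_n^b)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The complex $E$ is acyclic, and the associated graded ring of $\fy$ is the polynomial ring $(B/\fy)[Y_1,\ldots,Y_n]$. We claim that a boundary in $\fy^aE$ is the boundary of an element of $\fy^{a-b}E$. Indeed, let $\partial w\in\fy^aE$, where $w\in\fy^jE$ has positive degree and $j<a-b$. The class of $w$ in $\fy^jE/\fy^{j+1}E$ is a cycle in the Koszul complex of $Y_1^b,\ldots,Y_n^b$, and hence a boundary there. So after subtracting a boundary from $w$ we have $w\in\fy^{j+1}E$. Repeating this proves the claim.

(a) Let $u\in E_i$ with $\partial u\in\fy^aE$. Then $\partial u=\partial w$ with $w\in\fy^{a-b}E$, and the cycle $u-w$ is a boundary.

(b) Otherwise the claim, applied with $a=n(b-1)$, yields $(Y_1\cdots Y_n)^{b-1}\in(Y_1^b,\ldots,Y_n^b)$, which is absurd.
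\end{proof}

The rings $B$ will be provided by the following known form of the Brian\c{c}on--Skoda theorem.

\begin{Theorem}\label{BS}
Let $S'$ be a complete Noetherian local domain. There is an $S'$-algebra $B$ on which every system of parameters of $S'$ is a regular sequence, and such that
\[
\overline{J^{\ell+j-1}}\subset J^jB
\]
for every $j\geq1$ and every proper ideal $J\subset S'$ generated by $\ell$ elements.
\end{Theorem}

In characteristic $p$ one takes the absolute integral closure of $S'$, see \cite{HoHu1} and \cite[Theorem 7.1]{HoHu2}. In mixed characteristic one takes its $p$-adic completion, see \cite{Bh} and \cite[Corollary 5.1]{RS}. In equal characteristic zero one takes the algebra of \cite[Section 7]{AS}. It is an ultraproduct of absolute integral closures in positive characteristic, and so inherits the inclusions; compare also \cite[Theorem 4.1]{RS}. If $S'$ is a finite extension of the completion $\widehat S$, then $B$ is flat over $S$, because balanced big Cohen--Macaulay modules over a regular local ring are flat \cite[6.7]{HoHu1}.

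\medskip
In characteristic $p$ more can be said. For the rest of this section let $S$ have characteristic $p>0$, and let $q$ and $Q$ denote powers of $p$. Put $B=\bigcup_qS^{1/q}$. By Kunz's theorem \cite{Ku}, $B$ is faithfully flat over each $S^{1/q}$. Let $E^{(q)}$ be the Koszul complex of $x_1^{1/q},\ldots,x_n^{1/q}$ over $B$. Multiplying the $i$th exterior generator by $x_i^{1/q-1/qQ}$ defines a map of DG algebras $E^{(q)}\to E^{(qQ)}$. The direct limit $E$ is an acyclic DG algebra which receives a map from $\Omega$.

For a proper ideal $\fa\subset S$ and $0<t\in\mathbb Z[1/p]$ we set
\[
\fa_t=\bigcup_{q\gg0}(\fa^{tq})^{1/q}.
\]
These are ideals of $B$ which decrease with $t$. They satisfy $\fa_t\fa_{t'}\subset\fa_{t+t'}$ and $\fa B\subset\fa_1$. For $f\in\fa$ the element $f^t$ lies in $\fa_t$ and is a boundary in $E$.

\begin{Proposition}\label{perfect}
$H_i(E/\fa_1E)=0$ for all $i\geq2$.
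\end{Proposition}

\begin{proof}
As $E$ is acyclic, it suffices to show that $H_i(\fa_1E)=0$ for $i\geq1$. The Rees algebra $\mathcal R$ of $\fa$ is Noetherian. Therefore there is a $Q$ for which the maps
\[
H_i(x_1^Q,\ldots,x_n^Q;\mathcal R)\to H_i(x_1,\ldots,x_n;\mathcal R),\qquad i\geq1,
\]
are zero \cite[Expos\'e II, Lemme 9]{Gr}. A cycle $z$ of $\fa_1E$ comes from a cycle of some $E^{(q)}$ with coefficients in $(\fa^q)^{1/q}\subset(\fa^{qQ})^{1/qQ}$. Under the isomorphism $S^{1/qQ}\cong S$ it becomes a cycle of the Koszul complex of $x_1^Q,\ldots,x_n^Q$ with coefficients in $\fa^{qQ}$, and its image in $E^{(qQ)}$ becomes its image in $\fa^{qQ}\Omega$. If $z$ has positive degree, this image is a boundary of $\fa^{qQ}\Omega$ by the choice of $Q$.
\end{proof}

\section{Two Golod criteria}

Let $\fa\subset\nn^2$ and $A=\Omega/\fa\Omega$. We recall Golod's theorem in a form which is suited to changing representatives; the formalism is the standard one for twisting cochains.

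Fix a homogeneous basis $\{\zeta_\lambda\}$ of $H_{\geq1}(A)$. We regard the indices $\lambda$ as letters, and call $\deg\zeta_\lambda$ the degree of $\lambda$. For a word $v=\lambda_1\cdots\lambda_r$ put $|v|=r$ and $d(v)=\sum_j(\deg\zeta_{\lambda_j}+1)$. Given a DG algebra $D$, we consider formal series $\sum_v\alpha_vt_v$ with $\alpha_v\in D$, where $t_vt_{v'}=t_{vv'}$ and the $t_v$ commute with $D$. The differential and the automorphism $\hat\alpha=(-1)^{\deg\alpha}\alpha$ act on the coefficients. For a series $\mu=\sum_{|v|\geq1}\mu_vt_v$ with $\deg\mu_v=d(v)-1$ we set
\[
F(\mu)=\partial\mu+\hat\mu\mu,\qquad o_w(\mu)=\sum_{w=vv'}\hat\mu_v\mu_{v'},
\]
where $v$ and $v'$ are non-empty. Thus $F(\mu)_w=\partial\mu_w+o_w(\mu)$.

A trivial Massey operation is such a series over $A$ with $F(\mu)=0$ and $[\mu_\lambda]=\zeta_\lambda$ for all $\lambda$. Its coefficients automatically lie in $\nn A$, since $\fa\subset\nn^2$. By Golod's theorem, $\fa$ is Golod if and only if such an operation exists \cite[Section 5.2]{Av}. In particular, if $\fa$ is Golod, then all products in $H_{\geq1}(A)$ vanish.

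We call $\mu$ an \emph{$r$-system} if $F(\mu)_v=0$ for $|v|<r$. The identity $\partial F(\mu)=\mu F(\mu)-\widehat{F(\mu)}\mu$ shows that $o_w(\mu)$ is then a cycle for $|w|=r$. If all these cycles are boundaries, we obtain an $(r+1)$-system by changing the $\mu_w$ with $|w|=r$. Hence $\fa$ is Golod as soon as the following holds:
\begin{equation}\label{goal}
\text{$o_w(\mu)$ is a boundary for every $r$-system $\mu$ over $A$ and $|w|=r\geq2$.}
\end{equation}

Let $\mu$ be an $r$-system over $D$, let $v$ be a non-empty word, and let $\gamma\in D$ have degree $d(v)$. Put
\[
G=1-\gamma t_v\quad\text{and}\quad\mu'=(\partial G+\hat G\mu)G^{-1}.
\]
The operator $\nabla_\mu(\alpha)=\partial\alpha+\hat\alpha\mu$ satisfies $\nabla_\mu^2(\alpha)=\alpha F(\mu)$ and $\nabla_\mu(\alpha G)=\nabla_{\mu'}(\alpha)G$. It follows that $F(\mu')=GF(\mu)G^{-1}$. So $\mu'$ is an $r$-system, and $o_w(\mu')$ is homologous to $o_w(\mu)$ for $|w|=r$.

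We call the passage from $\mu$ to $\mu'$ a \emph{move}. It replaces $\mu_v$ by $\mu_v-\partial\gamma$ and fixes the other coefficients of length at most $|v|$. A longer coefficient changes by a signed sum of products, each having at least two factors taken from $\gamma$, $\partial\gamma$ and the shorter coefficients of $\mu$.

\begin{Lemma}\label{moves}
Let $U\subset U'$ be DG ideals of $D$ such that $U'^2\subset U$ and $H_i(D/U'^2)\to H_i(D/U)$ is zero for $i\geq2$. Let $\mu$ be an $r$-system over $D$ with $r\geq2$, and suppose that for each letter $\lambda$ of degree one, $\mu_\lambda$ is homologous to a cycle $\tau_\lambda\in U'$. Then finitely many moves transform $\mu$ into an $r$-system $\tau$ which has these coefficients $\tau_\lambda$, and for which $\tau_v\in U$ for all other words with $|v|<r$.
\end{Lemma}

\begin{proof}
We treat the words in order of increasing length. For the letters of degree one there is a move by assumption. Let $v$ be any other word with $|v|<r$, and assume that all shorter coefficients already lie in $U'$. Then $\deg\mu_v\geq2$ and $\partial\mu_v=-o_v(\mu)\in U'^2$. Hence $\mu_v$ is a boundary modulo $U$, and a move brings it into $U$.
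\end{proof}

For $B=S$ and $b=1$, the following criterion reduces essentially to the case of \cite[Lemma 2.1]{AM} in which the larger ideal is a power of a parameter ideal.

\begin{Theorem}\label{first}
Let $\fa\subset\nn^2$. Suppose that for every $N$ there are a flat $S$-algebra $B$, an ideal $\fy\subset B$ generated by a regular sequence $y_1,\ldots,y_n$, and integers $b\geq1$ and $a\geq2b$ such that
\begin{enumerate}
\item[{\em (i)}] $\nn B\subset(y_1^b,\ldots,y_n^b)$;
\item[{\em (ii)}] $\fa B\subset\fy^a$;
\item[{\em (iii)}] $\fy^{2(a-b)+n(b-1)}\subset(\fa+\nn^N)B$.
\end{enumerate}
Then $\fa$ is Golod.
\end{Theorem}

\begin{proof}
Choose $N$ as in Lemma~\ref{detect}(a), and let $E$ be the Koszul complex of $y_1^b,\ldots,y_n^b$. By (i) there is a map of DG algebras $\varphi\colon\Omega\to E$. Put
\[
\fa'=\fa B+\fy^{2(a-b)},\qquad D=E/\fa'E,\qquad U=\fy^{a-b}D.
\]
Then $U^2=0$, and $\fa'\subset\fy^a$ by (ii). For $i\geq1$ the map $H_i(D)\to H_i(D/U)$ factors through $H_i(E/\fy^aE)$, so it is zero by Proposition~\ref{regular}(a).

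Let $\mu$ and $w$ be as in (\ref{goal}). We apply Lemma~\ref{moves} with $U'=U$ to the image of $\mu$ over $D$. The resulting system $\tau$ satisfies $o_w(\tau)\in U^2=0$. Hence $\varphi(o_w(\mu))$ is a boundary in $D$.

Let $c=(y_1\cdots y_n)^{b-1}$. By (iii) we have $c\fa'\subset(\fa+\nn^N)B$, so that $c\varphi(o_w(\mu))$ is a boundary in $E/(\fa+\nn^N)E$. By (i) and Proposition~\ref{regular}(b), Lemma~\ref{detect}(b) applies to the chain map $c\varphi$ and the ideal $\fa+\nn^N$. Together with Lemma~\ref{detect}(a) it shows that $o_w(\mu)$ is a boundary in $A$.
\end{proof}

In the second criterion $\fa^{[q]}$ denotes the Frobenius power of $\fa$.

\begin{Theorem}\label{second}
Let $S$ have characteristic $p>0$, and let $\fa\subset\nn^2$. Suppose that $\fa^{2q}\subset\fa^{[q]}$ for all powers $q$ of $p$, and that $\fa$ is not contained in the radical of an ideal generated by two of its elements. Then $\fa$ is Golod.
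\end{Theorem}

\begin{proof}
We use the notation introduced before Proposition~\ref{perfect}. The first hypothesis says that $\fa_2\subset\fa B$. Let $\mu$ and $w$ be as in (\ref{goal}), and put $\delta=1/p^2$.

For each letter $\lambda$ of degree one, lift $\mu_\lambda$ to $\Omega_1$, let $f_\lambda\in\fa$ be the boundary of the lift, and choose $u_\lambda\in E$ with $\partial u_\lambda=f_\lambda^\delta$. Since $E$ is acyclic, the image of $\mu_\lambda$ in $D=E/\fa E$ is homologous to $\tau_\lambda=f_\lambda^{1-\delta}u_\lambda$. By Proposition~\ref{perfect}, Lemma~\ref{moves} applies with $U=\fa_1D$ and $U'=\fa_{1-\delta}D$. Only finitely many elements and relations are involved. So for some $q$ the moves can be carried out over $E^{(q)}/\fa E^{(q)}$, and they lead to a system $\tau$ with the above $\tau_\lambda$, in which all other $\tau_v$ with $|v|<r$ have coefficients in $\fa_1$.

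Consider the first and the last letter of $w$, and let $L$ be the set of those among them which have degree one. By the second hypothesis and Krull's intersection theorem there are $f\in\fa$ and $Q\geq p^2$ with
\[
f^2\notin(f_\lambda:\lambda\in L)+(x_1^Q,\ldots,x_n^Q).
\]
Put $\varepsilon=1/qQ\leq\delta$ and $c=f^{2\varepsilon}$. Let $X$ be the Koszul complex obtained from $E^{(q)}$ by adjoining exterior variables $\xi_\lambda$ with $\partial\xi_\lambda=f_\lambda^\varepsilon$ for $\lambda\in L$. Then $\nn H_0(X)=0$. Since $B$ is faithfully flat over $S^{1/qQ}$, the element $c$ is not a boundary in $X$.

For $\lambda\in L$ we now perform, over $X/\fa X$, the move given by $\gamma=f_\lambda^{1-\delta-\varepsilon}\xi_\lambda u_\lambda$. As
\[
\partial\gamma=f_\lambda^{1-\delta}u_\lambda-f_\lambda^{1-\varepsilon}\xi_\lambda,
\]
it replaces $\tau_\lambda$ by $f_\lambda^{1-\varepsilon}\xi_\lambda$. The elements $\gamma$, $\partial\gamma$ and $\tau_v$, $|v|<r$, have coefficients in $\fa_{1-2\delta}$, and $(\fa_{1-2\delta})^2\subset\fa_1$. So the $\tau_v$ with $2\leq|v|<r$ still have coefficients in $\fa_1$.

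After these moves, both factors of each summand $\hat\tau_v\tau_{v'}$ of $o_w(\tau)$ have coefficients in $\fa_{1-\varepsilon}$, because $v$ is an initial and $v'$ a final segment of $w$. Since $c(\fa_{1-\varepsilon})^2\subset\fa_2\subset\fa B$, we get $c\,o_w(\tau)=0$. Hence $c$ times the image of $o_w(\mu)$ is a boundary in $X/\fa X$. By Lemma~\ref{detect}(b), $o_w(\mu)$ is a boundary in $A$.
\end{proof}

\section{Applications}

Passing from $S$ to $S[T]_{\nn S[T]}$ changes neither the Poincar\'e series nor the hypotheses of the statements below. So in this section we may assume that $K$ is infinite. Then for every prime $P\supset I$ the ideal $IS_P$ has a reduction generated by $\ell(IS_P)$ elements, and $\ell(IS_P)\leq\min\{\ell(I),\height P\}$.

\begin{Proposition}\label{local}
Let $k\geq2$, and let $I$ and $\fa$ be non-zero proper ideals such that
\[
I^kS_P\subset\fa S_P\subset\overline{I^k}S_P\quad\text{for all}\quad P\in\Ass(S/\fa).
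\]
Then $\fa$ is Golod in each of the following cases:
\begin{enumerate}
\item[{\em (a)}] $\ell(IS_P)\leq k$ for all $P\in\Ass(S/\fa)$;
\item[{\em (b)}] $\ell(IS_P)\leq k+1$ for all $P\in\Ass(S/\fa)$, the ring $S$ has characteristic $p>0$, and $\fa$ has a minimal prime of height at least $3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Any $P\in\Ass(S/\fa)$ contains $I$, so $\fa\subset P^{(k)}\subset\nn^k$ by the Zariski--Nagata theorem \cite[(38.3)]{Na}.

(a) We verify the hypotheses of Theorem~\ref{first} with $b=1$. Let $\fa=(f_1,\ldots,f_s)$ and $d=k(s+n)$. Given $N$, let $J=(g_1,\ldots,g_n)$ be a reduction of $\fa+(x_1^{dN},\ldots,x_n^{dN})$. Choose $e$ with $\nn^e\subset J$, and an integer $m\geq\max\{ne,2nd\}$. Let $S'$ be the domain obtained from $\widehat S$ by adjoining roots $y_i=g_i^{1/m}$ and $\phi_j=f_j^{1/d}$. It is a complete local domain with system of parameters $y_1,\ldots,y_n$. Let $B$ be as in Theorem~\ref{BS}, and put $\fy=(y_1,\ldots,y_n)$. Integral closures involving these roots are taken in $S'$.

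From $\nn^e\subset J\subset\fy^{ne}$ we get $\nn\subset\overline{\fy^n}\subset\fy B$, which is (i). Similarly $\fa\subset\overline{\fy^m}\subset\fy^{m-n+1}B$, which is (ii) with $a=m-n+1$.

For (iii) we must show that each monomial $u$ of degree $2m-2n$ in the $y_i$ lies in $(\fa+\nn^N)B$. Let $\fg=(\phi_1,\ldots,\phi_s,x_1^N,\ldots,x_n^N)$. Since $y_i^m\in\fg^d$ and $m\geq2nd$, we have $u^m\in\fg^{(2d-1)m}$. Therefore
\[
u\in\overline{\fg^{2d-1}}\subset\fg^{2d-s-n}B\subset(\phi_1,\ldots,\phi_s)^{2d-s-n}B+\nn^NB.
\]
It remains to show that each monomial $v$ of degree $2d-s-n$ in the $\phi_j$ lies in $\fa B$. Let $P\in\Ass(S/\fa)$. There are an ideal $J_P\subset I$ generated by $k$ elements and an element $t\in S\setminus P$ with $t\fa\subset\overline{J_P^k}$ and $tJ_P^k\subset\fa$. As $v^d\in\fa^{2d-s-n}$ and $k(2d-s-n)=(2k-1)d$, the element $t^2v$ is integral over $J_P^{2k-1}S'$. Hence $t^2v\in J_P^kB$ and $t^3v\in\fa B$. Thus $v$ vanishes in $(B/\fa B)_P$ for every $P\in\Ass(S/\fa)$. The map $S/\fa\to\prod_P(S/\fa)_P$ is injective and $B$ is flat, so $v\in\fa B$.

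(b) The second hypothesis of Theorem~\ref{second} holds by Krull's height theorem. Since the Frobenius map is flat, the inclusion $\fa^{2q}\subset\fa^{[q]}$ may be checked at the primes $P\in\Ass(S/\fa)$. Let $J$ be a reduction of $IS_P$ generated by $k+1$ elements. The Brian\c{c}on--Skoda theorem for regular rings \cite{LS}, applied to $J^{[q]}$, gives
\[
\fa^{2q}S_P\subset\overline{J^{2kq}}=\overline{(J^{[q]})^{2k}}\subset(J^{[q]})^k\subset\fa^{[q]}S_P.\qedhere
\]
\end{proof}

We write $I^{(k)}$ for the intersection of the ideals $I^kS_P\cap S$, taken over the minimal primes $P$ of $I$, and $\widetilde{I^k}$ for the saturation of $I^k$ with respect to $\nn$.

\begin{Theorem}\label{main}
Let $S$ be a regular local ring of dimension $n$, let $I$ be a non-zero proper ideal whose minimal primes have height at most $h$, and let $k\geq2$.
\begin{enumerate}
\item[{\em (a)}] If $k\geq n-1$ or $k\geq\ell(I)$, then every ideal $\fa$ with $I^k\subset\fa\subset\overline{I^k}$ is Golod. So is $\widetilde{I^k}$, if it is a proper ideal.
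\item[{\em (b)}] If $k\geq h$, then $I^{(k)}$ is Golod.
\item[{\em (c)}] If $S$ has characteristic $p>0$ and $k\geq h-1$, then $I^{(k)}$ is Golod.
\end{enumerate}
\end{Theorem}

\begin{proof}
The associated primes of $I^{(k)}$ are the minimal primes of $I$. So (b) follows from Proposition~\ref{local}(a). In (c), either (b) applies, or $I$ has a minimal prime of height $k+1\geq3$ and Proposition~\ref{local}(b) applies.

Proposition~\ref{local}(a) also yields (a) when $k\geq\ell(I)$, in particular when $k\geq n$. It covers $\widetilde{I^k}$ as well, since the associated primes of this ideal have height at most $n-1$.

It remains to treat $I^k\subset\fa\subset\overline{I^k}$ for $k=n-1$. Here $n\geq3$, and we apply Theorem~\ref{first} with $b=3n$. Given $N$, let $J=(g_1,\ldots,g_n)$ be a reduction of $I+\nn^N$. Choose $e$ with $\nn^e\subset J$, and put $m=nbe$. Let $S'$ be the domain obtained from $\widehat S$ by adjoining roots $y_i=g_i^{1/m}$, let $B$ be as in Theorem~\ref{BS}, and put $\fy=(y_1,\ldots,y_n)$. Then
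\[
\nn\subset\overline{\fy^{nb}}=\overline{(y_1^b,\ldots,y_n^b)^n}\subset(y_1^b,\ldots,y_n^b)B
\quad\text{and}\quad
\fa\subset\overline{\fy^{km}}\subset\fy^{km-n+1}B.
\]
So (i) and (ii) hold with $a=km-n+1\geq2b$. Moreover,
\[
2(a-b)+n(b-1)=2km+(n-2)b-3n+2\geq2km=(n+k-1)m.
\]
A monomial $y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ of degree at least $(n+k-1)m$ satisfies $\sum_i\lfloor\alpha_i/m\rfloor\geq k$. Hence it lies in $J^kB\subset(\fa+\nn^N)B$, and this proves (iii).
\end{proof}

\section{Powers which are not Golod}

In this section $S$ is a power series ring over a field $K$, and $z$ is one further variable. All examples rest on the following observation.

\begin{Lemma}\label{variable}
Let $\fb\subset\fc$ be proper ideals of $S$ such that $\Tor_i^S(K,S/\fb)\to\Tor_i^S(K,S/\fc)$ is non-zero for some $i\geq1$, and let $k\geq2$. If $\fa\subset(\nn,z)^2$ is an ideal of $S[[z]]$ with $(\fb,z^k)\subset\fa\subset(\fc,z^k)$, then $\fa$ is not Golod.
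\end{Lemma}

\begin{proof}
Let $\omega$ be a Koszul cycle of $S/\fb$ of degree $i$ whose class over $S/\fc$ is non-zero, and let $\xi$ be the exterior generator with $\partial\xi=z$. Both $\omega$ and $z^{k-1}\xi$ define Koszul cycles of $S[[z]]/\fa$. The Koszul complex of $S[[z]]/(\fc,z^k)$ is the tensor product over $K$ of those of $S/\fc$ and $K[z]/(z^k)$. By the K\"unneth formula, the product of the two cycles is not a boundary there. So it is not a boundary over $S[[z]]/\fa$.
\end{proof}

For ordinary powers we apply this to a minimal syzygy of $I$ which comes from a syzygy of $I^k$.

\begin{Lemma}\label{syzygy}
Let $k\geq2$ and $I=\fc+\fc'+\fd\subset\nn$. Let $\eta\in\nn\fc^k$ and $\eta'\in\nn\fc'^k$ satisfy $\eta-\eta'\in\nn\fd^k$. Suppose that there are a $K$-linear form $\Lambda$ on $S$ with $\Lambda(\eta)\neq0$ and, for each variable $s$, a $K$-linear form $\Lambda_s$ such that
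\[
\Lambda_s(\fc'+\fd)=0\quad\text{and}\quad\Lambda(sf)=\Lambda_s(f)\quad\text{for all }f\in\fc.
\]
Then $\Tor_2^S(K,S/I^k)\to\Tor_2^S(K,S/I)$ is non-zero, and $(I,z)^j$ is not Golod for $2\leq j\leq k$.
\end{Lemma}

\begin{proof}
Let $M=\fc\oplus\fc'\oplus\fd$. Summation gives exact sequences
\[
0\to Z'\to I^{k-1}M\to I^k\to0\quad\text{and}\quad0\to Z\to M\to I\to0,
\]
the first contained in the second. The element $\sigma=(\eta,-\eta',\eta'-\eta)$ lies in $Z'\cap\nn I^{k-1}M$. So its class in $Z'/\nn Z'$ is the image of some $\rho\in\Tor_1^S(K,I^k)$ under the connecting map.

The first projection maps $Z$ into $\fc\cap(\fc'+\fd)$, and by assumption $\Lambda$ vanishes on $\nn(\fc\cap(\fc'+\fd))$. Hence $\sigma\notin\nn Z$. It follows that the image of $\rho$ in $\Tor_1^S(K,I)$ is non-zero, which is the first assertion. The map in question factors through $\Tor_2^S(K,S/I^j)$ for $2\leq j\leq k$, and $(I^j,z^j)\subset(I,z)^j\subset(I,z^j)$. So the second assertion follows from Lemma~\ref{variable}.
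\end{proof}

The linear forms used below are finite sums of coefficients. Their vanishing on an ideal can therefore be checked on the monomial multiples of its generators.

\begin{Theorem}\label{graded}
Let $K$ have characteristic $p>0$, let $k\geq2$, and let $q>k$ be a power of $p$. Then the powers with exponents $2,\ldots,k$ of the graded ideal
\[
\big(x_1^{2q-1},\ldots,x_k^{2q-1},\ y_1^{2q-1},\ldots,y_k^{2q-1},\ (x_1\cdots x_k)^2-(y_1\cdots y_k)^2,\ z\big)
\]
of $K[x_1,\ldots,x_k,y_1,\ldots,y_k,z]$ are not Golod.
\end{Theorem}

\begin{proof}
We may pass to the completion. In $S=K[[x_1,\ldots,x_k,y_1,\ldots,y_k]]$ put $X=(x_1\cdots x_k)^2$, $Y=(y_1\cdots y_k)^2$ and
\[
\fc=(x_1^{2q-1},\ldots,x_k^{2q-1}),\qquad\fc'=(y_1^{2q-1},\ldots,y_k^{2q-1}),\qquad\fd=(X-Y).
\]
Then $\eta=X^q\in\nn\fc^k$, $\eta'=Y^q\in\nn\fc'^k$ and $\eta-\eta'=(X-Y)^q\in\nn\fd^k$. Let $\Lambda$ be the coefficient of $X^q$, let $\Lambda_{y_i}=0$, and let $\Lambda_{x_i}$ be the sum of the coefficients of the monomials
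\[
X^{q-j}Y^j/x_i,\qquad 0\leq j\leq q-1.
\]
For a monomial $u$, the product $uX$ occurs in this list if and only if $uY$ does. Hence $\Lambda_{x_i}(\fd)=0$. No monomial of the list lies in $\fc'$, and only $X^q/x_i$ lies in $\fc$. Therefore $\Lambda_{x_i}(\fc')=0$, and $\Lambda_{x_i}(f)=\Lambda(x_if)$ for $f\in\fc$. Now Lemma~\ref{syzygy} applies.
\end{proof}

In characteristic zero we need a substitute for $X^q$, that is, a polynomial whose derivatives lie in a high power of an ideal which does not contain the polynomial itself. Polynomials outside their Jacobian ideal are classical, see \cite{Re}. We produce the higher powers by means of the chain rule.

\begin{Lemma}\label{tree}
Let $k\geq0$ and $r=12^k$. In $K[T_1,\ldots,T_r]$ there are a set $\cU$ of non-constant squarefree monomials, none dividing another, a linear combination $\theta$ of these monomials, and an ideal $\fb\subset(T_1,\ldots,T_r)$ such that
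\begin{enumerate}
\item[{\em (i)}] $\partial\theta/\partial T_i\in\fb^k$ for all $i$;
\item[{\em (ii)}] $\Sigma(\theta)=1$ and $\Sigma(\fb)=0$, where $\Sigma(f)$ is the sum of the coefficients in $f$ of the monomials of $\cU$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Arrange variables $t_1,\ldots,t_{12}$ in a $3\times4$ array. By a line we mean a row or a column, which we identify with the product of its entries. Let $\Theta$ be the sum of the four columns minus the sum of the three rows. Let $\Sigma_0$ be the linear form on $K[t_1,\ldots,t_{12}]/(t_1^2,\ldots,t_{12}^2)$ which adds the coefficients of the seven lines. Then $\Sigma_0(\Theta)=1$.

If $C$ and $C'$ are the column and the row through $t_j$, then $\Theta_j=\partial\Theta/\partial t_j$ equals $C/t_j-C'/t_j$. Two entries lie on at most one line. So for a monomial $u$, the product $uC/t_j$ is a line if and only if $u=t_j$, and the same holds for $uC'/t_j$. Hence $\Sigma_0$ vanishes on the ideal $(\Theta_1,\ldots,\Theta_{12})$.

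We now argue by induction on $k$. For $k=0$ take $\cU=\{T_1\}$, $\theta=T_1$ and $\fb=0$. Given $\cU,\theta,\fb$ for $k$, take twelve copies $\cU_j,\theta_j,\fb_j$ in disjoint sets of variables, and put
\[
\theta'=\Theta(\theta_1,\ldots,\theta_{12}),\qquad\fb'=\sum_j\big(\fb_j,\ \Theta_j(\theta_1,\ldots,\theta_{12})\big).
\]
Let $\cU'$ consist of the monomials which arise from a line by replacing each of its entries $t_j$ by an element of $\cU_j$. They are squarefree, none divides another, and $\theta'$ is a linear combination of them. By the chain rule, the partial derivatives of $\theta'$ lie in $\fb'^{k+1}$.

To prove (ii), consider the linear map
\[
\pi\colon K[T_1,\ldots,T_r]\to K[t]/(t^2),\qquad\pi(f)=f(0)+\Sigma(f)t.
\]
We have $\pi(\fb)=0$. Since no element of $\cU$ divides another, $\Sigma(\theta f)=f(0)$, and so $\pi(\theta f)=t\pi(f)$. The tensor product $\Pi$ of twelve copies of $\pi$ therefore vanishes on the ideal generated by the $\fb_j$ and satisfies $\Pi(\theta_jf)=t_j\Pi(f)$. The linear form belonging to $\cU'$ is $\Sigma'=\Sigma_0\circ\Pi$. It follows that $\Sigma'(\theta')=\Sigma_0(\Theta)=1$ and $\Sigma'(\fb')=0$.
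\end{proof}

\begin{Theorem}\label{anyfield}
Let $K$ be any field, and let $k\geq2$. In the power series ring over $K$ in $2\cdot12^k+1$ variables there is a proper ideal whose powers with exponents $2,\ldots,k$ are not Golod.
\end{Theorem}

\begin{proof}
Let $r,\cU,\theta,\fb$ be as in Lemma~\ref{tree}. In $S=K[[x_1,\ldots,x_r,y_1,\ldots,y_r]]$ put $X_i=x_i^{k+1}$, $Y_i=y_i^{k+1}$ and
\begin{gather*}
\fc=(u(x):u\in\cU),\qquad\fc'=(u(y):u\in\cU),\\
\fd=(X_1-Y_1,\ldots,X_r-Y_r)+(f(X):f\in\fb).
\end{gather*}
Since $u(X)=u(x)^{k+1}$, we have $\eta=\theta(X)\in\nn\fc^k$, and likewise $\eta'=\theta(Y)\in\nn\fc'^k$. As $\theta$ has degree at most one in each variable,
\[
\eta-\eta'=\sum_i(X_i-Y_i)\,\frac{\partial\theta}{\partial T_i}(Y_1,\ldots,Y_{i-1},X_i,\ldots,X_r).
\]
Each of the substitutions on the right maps $\fb$ into $\fd$. Hence $\eta-\eta'\in\fd^{k+1}\subset\nn\fd^k$.

Let $\Lambda$ be the sum of the coefficients of the monomials $u(X)$, $u\in\cU$. Then $\Lambda(\eta)=1$. Let $\Lambda_{y_i}=0$, and let $\Lambda_{x_i}$ be the sum of the coefficients of the monomials
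\[
x_i^k\,u_1(X)\,u_2(Y)\qquad\text{with}\quad T_iu_1u_2\in\cU.
\]
No element of $\cU$ divides another. So none of these monomials lies in $\fc'$, and exactly those with $u_2=1$ lie in $\fc$. Thus $\Lambda_{x_i}(\fc')=0$, and $\Lambda_{x_i}(f)=\Lambda(x_if)$ for $f\in\fc$.

The ring $S$ is free over $K[[X,Y]]$, with the monomials whose exponents are at most $k$ as a basis. If $f_i(X,Y)$ denotes the coordinate of $f\in S$ at the basis element $x_i^k$, then $\Lambda_{x_i}(f)=\Sigma(T_if_i(T,T))$. The generators of $\fd$ lie in $K[[X,Y]]$. So for $f\in\fd$ we have $f_i(T,T)\in\fb K[[T]]$, and hence $\Lambda_{x_i}(f)=0$. The assertion follows from Lemma~\ref{syzygy}.
\end{proof}

Finally we show that the bounds $n-1$ and $h-1$ in Theorem~\ref{main} cannot be lowered. The prime ideal in part (b) is modelled on the example of Eisenbud and Mazur \cite{EM} of a prime $P$ in characteristic $p$ with $P^{(2)}\not\subset\nn P$.

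\begin{Proposition}\label{sharp}
Let $k\geq2$.
\begin{enumerate}
\item[{\em (a)}] Over every field, the power series ring in $k+2$ variables contains ideals $I$ and $\fa$ such that $I^k\subset\fa\subset\overline{I^k}$ and $\fa$ is not Golod.
\item[{\em (b)}] Over every field of characteristic $p>0$, there is a prime ideal of height $k+2$ in a power series ring whose $k$th symbolic power is not Golod.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $I=(x_1^{k+1},\ldots,x_{k+1}^{k+1},z)$ and $u=(x_1\cdots x_{k+1})^k$. Then $u^{k+1}\in I^{k(k+1)}$, so $\fa=I^k+(u)$ is contained in $\overline{I^k}$. The element $u$ is a minimal generator of $\fc=(x_1^{k+1},\ldots,x_{k+1}^{k+1},u)$. Hence Lemma~\ref{variable} applies with $\fb=(u)$ and $i=1$.

(b) Let $q\geq k$ be a power of $p$, and let $P$ be the kernel of the finite homomorphism from $S=K[[v,u_1,\ldots,u_k,w_1,\ldots,w_k,T]]$ to $K[[v,s_1,\ldots,s_k]]$ given by
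\[
v\mapsto v,\qquad u_i\mapsto vs_i,\qquad w_i\mapsto s_i^q,\qquad T\mapsto v^{k-1}s_1\cdots s_k.
\]
It is a prime ideal of height $k+1$. It contains $g_0=vT-u_1\cdots u_k$ and $g_i=u_i^q-v^qw_i$ for $i=1,\ldots,k$. We have
\[
g_0^q+g_1\cdots g_k=v^qf,
\]
where $f-T^q$ does not involve $T$. Since $v\notin P$, it follows that $f\in P^{(k)}$.

Let $0\leq j<q$, and suppose that a monomial $v^aT^b\prod_iu_i^{c_i}w_i^{e_i}$ has the same image as $T^j$. Comparing the exponents of the $s_i$ gives $e_i=0$ and $c_i=j-b\geq0$. Comparing the exponents of $v$ then gives $a+(j-b)=0$. So the monomial is $T^j$ itself. Consequently $T^j$ occurs in no element of $P$, and $T^q$ occurs in no element of $\nn P$. Thus $f$ is a minimal generator of $P$.

The ideal $(P,z)$ of $S[[z]]$ is a prime of height $k+2$, and $(P,z^k)$ is primary to it. Therefore
\[
(f,z^k)\subset(P,z)^{(k)}\subset(P,z^k),
\]
and $(P,z)^{(k)}\subset(\nn,z)^2$ by the Zariski--Nagata theorem. Lemma~\ref{variable}, with $\fb=(f)$, $\fc=P$ and $i=1$, shows that $(P,z)^{(k)}$ is not Golod.
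\end{proof}

\end{document}
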